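\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\Risk}{\mathsf{Risk}}
\newcommand{\overlap}{\mathsf{overlap}}
\newcommand{\BC}{\mathsf{BC}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\,\mathrm{d}}
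\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\DeclareMathOperator{\Tr}{Tr}

\title{Single-Particle Cryo-EM in High Dimensions:\\ the Sharp Threshold for Unknown Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the basic statistical model of cryo-electron microscopy, in which a
three-dimensional molecule is to be reconstructed from $n$ noisy tomographic projections
taken at unknown, uniformly random orientations. The molecule is drawn from a Gaussian
prior with $p\to\infty$ resolved degrees of freedom, each image has signal-to-noise ratio
$s=\alpha\log p$, and $n=\gamma p/s$. We determine the limiting optimal reconstruction
error for all $\alpha,\gamma>0$ off an explicit critical curve $\gamma=\gamma_c(\alpha)$.
Above the curve, almost all orientations can be recovered and the error is the same as if
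they were given. Below it, no estimator beats the zero function. The curve is finite exactly
when $\alpha>2$, and for $\alpha<2$ polynomially more images are necessary. A transition at
$\alpha=2$ was found in \cite{RBO21} for cyclic shifts of a one-dimensional signal; in the
presence of a projection only lower bounds were known, and only for a simplified model. Our
proof adapts the localized union bound developed in \cite{WWXY22} for geometric graph
matching, with the common lines of the images replacing the cycles of a permutation.
\end{abstract}

\section{Introduction}

Single-particle cryo-electron microscopy (cryo-EM) determines the structure of a molecule
from many noisy two-dimensional projections whose orientations are not recorded
\cite{BBS20}. With known orientations this would be a linear inverse problem, and a basic
question is how much is lost by not knowing them. The existing theory fixes the dimension of
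the molecule and lets the noise variance $\sigma^2$ diverge. The number of images must then
grow as $\sigma^{2k}$, where $k$ is the order of the moments that identify the molecule
\cite{APS18,BBK23,FLS24,BBE26}. This theory does not locate the noise level at which the
orientations begin to matter, nor does it describe experiments in which the number of
unknowns is comparable to the number of images. Such questions have been pursued in
\emph{multi-reference alignment}, a simplified model with cyclic shifts and no projection.
There, \cite{PWB19} asked whether a sharp transition separates low from high noise, and
\cite{RBO21} showed that in high dimensions one does; see also \cite{DFZ24}. Our aim is to
answer the question for the cryo-EM model itself, with three-dimensional rotations and
tomographic projection.

\subsection{Model}

Let $\Omega_R\subset\R^3$ be the centered ball of radius $R$, and let $\cH=L^2(\Omega_R;\R)$.
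For $f\in\cH$ write
$\hat f(\xi)=|\Omega_R|^{-1/2}\int e^{-\mathrm{i}\xi\cdot x}f(x)\dd x$.
As in \cite{RBO21}, a generic signal is modeled by a standard Gaussian prior: the molecule
$X$ is white noise on $\cH$. Its Fourier transform $F=\hat X$ is a smooth Gaussian field with
$\E|F(\xi)|^2=1$. We wish to estimate $F$ on the frequency ball $\Omega_1$, so $R$ measures
the size of the molecule relative to the resolution. The number of resolved degrees of freedom
is
\[
p\triangleq \frac{|\Omega_R||\Omega_1|}{(2\pi)^3}=\frac{2R^3}{9\pi}.
\]
All limits are taken as $R\to\infty$.

An orientation is a frame $Q\in\VV\triangleq\{Q\in\R^{3\times 2}:Q^\top Q=I_2\}\cong SO(3)$.
By the Fourier slice theorem, the projection of the molecule onto the plane of $Q$ has Fourier
transform proportional to $\omega\mapsto F(Q\omega)$. Let $\nu$ be the uniform probability
measure on the unit disc, and let $\cY$ be the real Hilbert space of all $y\in L^2(\nu)$ with
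$y(-\omega)=\overline{y(\omega)}$. Define $A_Q:\cH\to\cY$ by
\[
(A_Qf)(\omega)=\sqrt{s}\,\psi(|\omega|)\,\hat f(Q\omega).
\]
Here $\psi:[0,1]\to\R$ is a fixed continuous contrast transfer function with
$\int\psi(|\omega|)^2\dd\nu=1$; the reader may take $\psi\equiv1$. We observe
\begin{equation}\label{eq:model}
Y_i=A_{U_i}X+Z_i,\qquad i=1,\ldots,n,
\end{equation}
where the $U_i$ are uniform on $\VV$, the $Z_i$ are white noises on $\cY$, and all of these
and $X$ are independent. Thus $s=\E\|A_{U_i}X\|^2$ is the signal-to-noise ratio of one whole
image.

The data determine $F$ and $U=(U_1,\dots,U_n)$ at best up to a global rotation or reflection.
With $\mu$ the uniform probability measure on $\Omega_1$, we therefore set
\begin{align*}
\loss(\widehat F,F)&\triangleq\min_{h\in O(3)}\int|\widehat F(\xi)-F(h\xi)|^2\dd\mu(\xi),\\
\overlap_\delta(\widehat U,U)&\triangleq\max_{h\in O(3)}\frac1n
\big|\{i:\|\widehat U_i-hU_i\|\le\delta/R\}\big|,
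\end{align*}
and $\Risk_n\triangleq\inf_{\widehat F}\E\,\loss(\widehat F,F)$. The estimator $\widehat F=0$
has risk $1$. The angle $1/R$ is the scale on which an image changes appreciably.

\subsection{Main results}

For a Gaussian signal of length $L$ observed under random cyclic shifts at signal-to-noise
ratio $\alpha\log L$, the following is shown in \cite{RBO21}.
\begin{itemize}
\item Without projection, the ratio between the sample complexities with unknown and with
known shifts diverges if $\alpha\le2$. If $\alpha>2$, it tends to one when $L\to\infty$ and
then the target error tends to zero.
\item If a fixed set of coordinates is erased, as a stand-in for tomographic projection, the
corresponding lower bounds still hold. Tightness for $\alpha>2$ is left as a conjecture.
\end{itemize}
We establish both sides of the transition in the tomographic model \eqref{eq:model}, and we
do so at every error level. Let $w(\xi)\triangleq 2\psi(|\xi|)^2/(3|\xi|)$, so that
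$\int w\dd\mu=1$, and define
\[
\sD(\gamma)\triangleq\int\log(1+\gamma w)\dd\mu,\qquad
\sr(\gamma)\triangleq\int\frac{\dd\mu}{1+\gamma w}.
\]
We will see that $\sr(\gamma)$ is the limiting risk with \emph{known} orientations when
$ns/p\to\gamma$. The ratio $\sD(\gamma)/\gamma$ decreases strictly from $1$ to $0$. For
$\alpha>2$, let $\gamma_c(\alpha)$ be the unique solution of
\begin{equation}\label{eq:gammac}
\frac{\sD(\gamma)}{\gamma}=1-\frac2\alpha,
\end{equation}
and put $\gamma_c(\alpha)=\infty$ for $\alpha\le2$.

To describe the estimator, for $V\in\VV^n$ let $A_V:\cH\to\cY^n$ stack the operators
$A_{V_i}$, and let $B_V=A_V^*A_V$. Integrating out the molecule shows that the likelihood of
$V$, relative to pure noise, is
\begin{equation}\label{eq:lik}
\Lambda(V)=\det(I+B_V)^{-1/2}\exp\Big(\tfrac12\ip{A_V^*Y}{m(V)}\Big),\qquad
m(V)\triangleq(I+B_V)^{-1}A_V^*Y.
\end{equation}
Draw $V$ from the posterior, whose density is proportional to $\Lambda$. Round each $V_i$ to
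the nearest point $\widehat U_i$ of a fixed maximal $(R\log R)^{-1}$-separated set
$\cN\subset\VV$. Let $\widehat F$ be the Fourier transform of $m(\widehat U)$, replaced by
$0$ if its norm in $L^2(\mu)$ exceeds $3$.

\begin{theorem}[Recovery guarantee]\label{thm:main}
Assume that $s/\log p\to\alpha\in(2,\infty)$ and $ns/p\to\gamma\in(\gamma_c(\alpha),\infty)$.
\begin{enumerate}[(i)]
\item For every fixed $\delta>0$, $\overlap_\delta(\widehat U,U)\to1$ in probability.
\item $\E\,\loss(\widehat F,F)\to\sr(\gamma)$.
\end{enumerate}
\end{theorem}

The next result shows that neither the condition nor the error can be improved.

\begin{theorem}[Impossibility results]\label{thm:neg}
Assume that $s/\log p\to\alpha\in(0,\infty)$.
\begin{enumerate}[(i)]
\item If $ns/p\to\gamma\in(0,\infty)$, every estimator of $F$ has risk at least
$\sr(\gamma)-o(1)$, even if it is given $U$.
\item If moreover $\gamma<\gamma_c(\alpha)$, then $\Risk_n\to1$, and
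$\overlap_\delta(\widetilde U,U)\to0$ in probability for every estimator $\widetilde U$ and
every fixed $\delta>0$.
\item If $\alpha<2$, there is $c=c(\alpha)>0$ such that $\Risk_n\to1$ whenever $n\le p^{1+c}$.
\end{enumerate}
\end{theorem}

We add three comments.
\begin{itemize}
\item For $\alpha>2$ and $\eps\in(\sr(\infty),1)$, the least $n$ with $\Risk_n\le\eps$ is
\[
(1+o(1))\max\{\gamma_c(\alpha),\,\sr^{-1}(\eps)\}\,\frac ps .
\]
Unknown orientations thus cost nothing to first order once $\eps\le\sr(\gamma_c(\alpha))$.
\item The critical signal-to-noise ratio $s=2\log p\approx6\log R$ does not depend on $\psi$.
It is twice the logarithm of the number of distinguishable orientations, which is of order
$R^3$.
\item For $\psi\equiv1$ and $b=2\gamma/3$,
\[
\sD=\log(1+b)+\tfrac b2-b^2+b^3\log(1+\tfrac1b),\qquad
\sr=1-\tfrac{3b}2+3b^2-3b^3\log(1+\tfrac1b).
\]
For example $\gamma_c(4)\approx2.3$, where the risk jumps from $1$ to about $0.32$.
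\end{itemize}

\section{Outline of proofs}

\subsection{Positive results}

Write $\dd V$ and $\vol$ for the uniform probability measure on any power of $\VV$, and let
$\cZ=\int\Lambda(V)\dd V$. To leading exponential order, $\Lambda(U)$ equals
$e^{(\gamma-\sD(\gamma))p/2}$, and a cell of width $1/R$ around $U$ has volume
$p^{-n}=e^{-\gamma p/\alpha}$. The truth therefore contributes $e^{\Phi p+o(p)}$ to $\cZ$,
where
\begin{equation}\label{eq:Phi}
\Phi\triangleq\frac{\gamma-\sD(\gamma)}2-\frac\gamma\alpha .
\end{equation}
Note that $\Phi>0$ for $\gamma>\gamma_c(\alpha)$ and $\Phi<0$ for $0<\gamma<\gamma_c(\alpha)$.
The task is to bound the contribution of all other $V$.

The guiding idea comes from the analysis of geometric graph matching in \cite{WWXY22}, where
a candidate is a permutation together with an orthogonal matrix. That work integrates out the
Gaussian point cloud exactly, which bounds the error probability of each candidate by a
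determinant. It then localizes the union bound: the determinant bound deteriorates for
candidates that partly agree with the truth, but their entropy drops enough to compensate.
Partial agreement is measured there by the cycles of the permutation and the eigenvalues of
the orthogonal matrix.

In cryo-EM the right notion of partial agreement is less evident. A candidate may move
different groups of images by different rotations, and any two images share only one line of
Fourier space. We measure agreement by these \emph{common lines}. Call two images
\emph{partners} under $V$ if $V$ glues them along their true common line, up to an error
$R^{-1+o(1)}$. Let $S$ consist, essentially, of the images with at least $n/\log R$ partners.
The argument has three parts.
\begin{enumerate}
\item \emph{Images in $S$ carry almost no entropy.} Two common lines determine a frame, and
polylogarithmically many anchor images supply two such lines for all of $S$. The possible
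$V_S$ therefore have volume at most $p^{-|S|}e^{o(p)}$ (Lemma~\ref{lem:entropy}).
\item \emph{Images outside $S$ behave like pure noise.} Averaging over their noise tilts the
Gaussian integral over the molecule by a single vector. Its squared norm is a sum over pairs
of images, to which pairs that are not partners contribute $o(p)$ (Lemma~\ref{lem:tilt}).
\item \emph{Images in $S$ gain at most their share of the likelihood.} By rotation invariance,
their log-determinant is at least a fraction $|S|/n$ of the full one, up to $o(p)$, however
$S$ is chosen (Lemma~\ref{lem:typical}).
\end{enumerate}
Candidates with a given $S$ thus have mass at most $\exp(\frac{|S|}n\Phi p+o(p))$
(Proposition~\ref{prop:key}). If $\Phi>0$, then $S$ must contain almost all images. A second
determinant, the Bhattacharyya coefficient, forces almost all common lines to be correct to
within $o(1/R)$, and the classical three-image argument of \cite{VG86,vH87} produces a single
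global $h\in O(3)$. The details are in Appendices~\ref{app:lik}--\ref{app:pos}.

\subsection{Negative results}

As in \cite{DWXY23,WWXY22}, we compare the truth with a sample from the posterior. If
$\Phi<0$, the same estimate forces $|S|=o(n)$. One more tilt of the Gaussian integral shows
that the sampled molecule is nearly orthogonal to every rotation of the true one, which rules
out any nontrivial estimator. For $\alpha<2$ we show instead that one image carries
polynomially little information about $X$. See Appendix~\ref{app:neg}.

\section{Discussion}

Theorems~\ref{thm:main} and~\ref{thm:neg} give the phase diagram of the model
\eqref{eq:model} at the sample sizes that would suffice with known orientations. Several
questions are not addressed here.

\paragraph{Below the noise threshold}
For $\alpha\le2$ we prove only lower bounds on $n$. We have not optimized the exponent in
Theorem~\ref{thm:neg}(iii), and we do not study the window around $\gamma_c$.

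\paragraph{Other models}
The proofs use the Gaussian prior and the uniform law of the orientations. With preferred
orientations, some groups of images may gain more than their share of the likelihood, so
intermediate phases are conceivable. Our use of common lines is specific to tomography; in
particular, we make no claim about the coordinate-erasure model of \cite{RBO21}.

\paragraph{Efficient algorithms}
We know no efficient way to sample from the posterior. It is open whether a polynomial-time
method can attain the risk $\sr(\gamma)$ when $s=O(\log p)$.

\appendix

\section{Further related work}

\paragraph{Cryo-EM}
The use of common lines goes back to \cite{VG86,vH87}; spectral and semidefinite methods
based on them appear in \cite{SS11}. Heuristic estimates of the signal needed to orient a
particle appear in \cite{Hen95}, and an information-theoretic criterion for a related
diffraction problem is explored in \cite{Els09}. The rigorous results of
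\cite{APS18,BBK23,FLS24}, and the recent moment-based results for cryo-EM \cite{BBE26} and for
projected alignment \cite{BKB26}, concern high noise in fixed dimension.

\paragraph{Alignment in high dimensions}
The closest work is \cite{RBO21}, from which we take the scaling $s=\alpha\log p$ and the
Bayesian formulation. Its upper bound aligns the samples to a template found by exhaustive
search, and is sharp only as the error tends to zero. Its lower bounds use the mutual
information of a single sample, as does our Theorem~\ref{thm:neg}(iii). The same program is
carried out for Gaussian mixtures in \cite{RBO22}. For rotations of the circle, \cite{DFZ24}
finds minimax rates up to constants, away from the transition.

\paragraph{Matching and sharp transitions}
The method of \cite{WWXY22} was applied to shuffled regression in \cite{LWX24}. Jumps in the
optimal error are familiar from sparse regression \cite{RXZ19}; here the jump ends at the
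positive value $\sr(\gamma_c)$.

\section{The likelihood of the orientations}\label{app:lik}

Put $\lambda=\log R$. Except in the proof of Theorem~\ref{thm:neg}(iii), we assume
$s/\log p\to\alpha$ and $ns/p\to\gamma$ with $\alpha,\gamma\in(0,\infty)$. Then
$n\asymp p/\lambda$, so that $2^n$ and $\lambda^{Cn}$ are $e^{o(p)}$. Constants $C,c>0$ may
depend on $\alpha,\gamma,\psi$. All $o(\cdot)$ terms are deterministic and uniform in the
candidate $V$ and the set $S\subset[n]$. We write w.h.p.\ for ``with probability $1-o(1)$''.

For a white noise $\zeta$, a Hilbert--Schmidt operator $L$ and a trace-class operator $T$, we
use Gaussian concentration and the Hanson--Wright inequality \cite{RV13} in the forms
\begin{align}
\Prob\big\{\big|\|L\zeta\|-\hs L\big|>(t+1)\|L\|\big\}&\le2e^{-t^2/2},\label{eq:conc}\\
\Prob\{|\ip{\zeta}{T\zeta}-\Tr T|>t\}&\le2\exp\big(-c\min\{t^2/\hs T^2,\ t/\|T\|\}\big).
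\label{eq:HW}
\end{align}
These bounds, and the Gaussian integrals below, are dimension-free and extend to Hilbert
spaces by finite-rank approximation. A ball of radius $r\le1$ in $\VV$ or $O(3)$ has volume
of order $r^3$.

\subsection{Slice operators}

We have $\E F(\xi)\overline{F(\xi')}=\kappa(R|\xi-\xi'|)$, where
$\kappa(t)=\int\cos(t\xi_1)\dd\mu=3(\sin t-t\cos t)/t^3$. This function satisfies
\begin{equation}\label{eq:kappa}
|\kappa(t)|\le C(1+t)^{-2},\qquad \tfrac1{11}\min\{t,1\}^2\le1-\kappa(t)\le\tfrac1{10}t^2 .
\end{equation}
(For the lower bound, use $1-\kappa(t)\ge t^2/10-t^4/280$ for $t\le5$ and
$|\kappa(t)|\le3(1+t)/t^3$ for $t\ge5$.) The operator $K(Q,Q')\triangleq A_QA_{Q'}^*$ has
kernel
\begin{equation}\label{eq:kernel}
s\,\psi(|\omega|)\psi(|\omega'|)\,\kappa(R|Q\omega-Q'\omega'|)
\end{equation}
with respect to $\nu$. Since $L^2(\nu)$ is the complexification of $\cY$, traces and
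Hilbert--Schmidt inner products can be computed from this kernel. For $h\in O(3)$ let
$(O_hf)(x)=f(h^{-1}x)$. Then $O_h$ is orthogonal on $\cH$ and $A_{hQ}O_h=A_Q$. We write
$X_h=O_hX$ and $F_h=F\circ h^{-1}$ for its Fourier transform.

\begin{lemma}\label{lem:basic}
For $Q,Q'\in\VV$ we have $\hs{A_Q}^2=s$, $\|A_Q\|^2\le Cs/R^2$, and
\[
\hs{A_Q-A_{Q'}}^2\le s\min\{R^2\|Q-Q'\|^2,4\},\qquad
|\ip{A_Q}{A_{Q'}}_{\rm HS}|\le\frac{Cs}{R\|Q-Q'\|}.
\]
With probability at least $1-C/R^2$, $F$ is $R^4$-Lipschitz on $\Omega_1$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, a line-integral projection of $f\in\cH$ has squared $L^2$ norm at most
$2R\|f\|^2$. Plancherel's identity in the plane gives the bound on $\|A_Q\|$. Next,
$\ip{A_Q}{A_{Q'}}_{\rm HS}=s\int\psi^2\kappa(R|(Q-Q')\omega|)\dd\nu$, and in suitable
coordinates $\|Q-Q'\||\omega_1|\le|(Q-Q')\omega|\le\|Q-Q'\|$. The other bounds follow from
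\eqref{eq:kappa}. Finally, a derivative of $F$ of order $k$ has second moment at most
$R^{2k}$, so $\E\|F\|^2_{H^3(\Omega_1)}\le CR^6$. Apply the Sobolev embedding
$H^3\subset C^1$ and Markov's inequality.
\end{proof}

For $g\ge0$ in $L^2(\mu)$, extended by zero outside $\Omega_1$, let $M_g$ be the Fourier
multiplier with symbol $g$ on $L^2(\R^3)$. Let $\chi$ be the projection onto $\cH$ and
$T_g=\chi M_g\chi$. Then
\begin{equation}\label{eq:toep}
\ip f{T_gf}=p\int g|\hat f|^2\dd\mu,\qquad \Tr T_g=p\int g\dd\mu,\qquad
\hs{T_g}^2\le\hs{M_g\chi}^2=p\int g^2\dd\mu ,
\end{equation}
and $\|T_g\|\le\sup g$. In particular, $\|\hat f\|^2_{L^2(\mu)}\le\|f\|^2/p$. For uniform $Q$
and $\omega\sim\nu$, the point $Q\omega$ has density $2/(3|\xi|)$ with respect to $\mu$. Hence
\[
\bar B\triangleq\E B_U=\frac{ns}p\,T_w .
\]
Although $w$ may be unbounded, $w\le C/|\xi|$ lies in $L^2(\mu)$, so $\hs{\bar B}^2\le Cp$.
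The following limit theorem of Szeg\H{o} type is classical in nature (cf.\ \cite{Kac54}).

\begin{lemma}\label{lem:szego}
$\frac1p\log\det(I+\bar B)\to\sD(\gamma)$ and $\frac1p\Tr[T_1(I+\bar B)^{-1}]\to\sr(\gamma)$.
\end{lemma}

\begin{proof}
Let $k\in L^2(\R^3)$ be the convolution kernel of $M_w$. By dominated convergence,
\[
\hs{(I-\chi)M_w\chi}^2=\int|k(z)|^2\,\big|\{x\in\Omega_R:x+z\notin\Omega_R\}\big|\dd z=o(p).
\]
On $\cH$ we have $(I+tM_w)(I+tT_w)^{-1}=I+t(I-\chi)M_w(I+tT_w)^{-1}$. Multiplying on the left
by $\chi M_{g/(1+tw)}$ gives
\[
T_g(I+tT_w)^{-1}=T_{g/(1+tw)}+t\,\chi M_{g/(1+tw)}\,(I-\chi)M_w\chi\,(I+tT_w)^{-1}.
\]
The last term has trace norm $O(\sqrt p)\,o(\sqrt p)$, uniformly for bounded $t\ge0$. Take
$g=1$ for the second claim. For the first, take $g=w$ and integrate the trace over
$t\in[0,ns/p]$.
\end{proof}

\subsection{Typical candidates}

For $S\subset[n]$, define $A_{V_S}$, $B_{V_S}$ and $\Lambda(V_S)$ as before using only the
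images in $S$. Put $K_{V_S}=A_{V_S}A_{V_S}^*$, whose blocks are $K(V_i,V_j)$, and
$q(V_S)=\|(I+B_{V_S})^{-1/2}A_{V_S}^*Y_S\|^2$. For $u\in\cH$ and an independent white noise
$X'$, define the tilted likelihood
\begin{align}
\Lambda_u(V_S)&\triangleq\E_{X'}\exp\Big(\ip{X'}u+\ip{A_{V_S}X'}{Y_S}-\tfrac12\|A_{V_S}X'\|^2\Big)
\label{eq:tiltdef}\\
&=\det(I+B_{V_S})^{-1/2}\exp\Big(\tfrac12\|(I+B_{V_S})^{-1/2}(A_{V_S}^*Y_S+u)\|^2\Big)\nonumber\\
&\le\Lambda(V_S)\exp\Big(\sqrt{q(V_S)}\,\|u\|+\tfrac12\|u\|^2\Big).\label{eq:tilt}
\end{align}
The case $u=0$, $S=[n]$ is \eqref{eq:lik}.

Call $V\in\VV^n$ \emph{balanced} if $\hs{B_V-\bar B}^2\le p/R$. For such $V$,
\begin{equation}\label{eq:bal}
\sum_{i,j}\hs{K(V_i,V_j)}^2=\hs{B_V}^2\le Cp .
\end{equation}
Call $V$ \emph{typical} if it is balanced and $|q(V_S)-|S|s|\le p\lambda^{-1/5}$ for every
$S\subset[n]$. This is a property of the pair $(V,Y)$.

\begin{lemma}\label{lem:typical}
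\begin{enumerate}[(a)]
\item W.h.p.\ $U$ is typical, and so is a sample $V$ from the posterior.
\item If $V$ is typical, then $\log\Lambda(V)\ge\frac12(\gamma-\sD(\gamma))p-o(p)$.
\item There are numbers
$\Lambda_S^*=\exp\big(\frac{|S|}{2n}(\gamma-\sD(\gamma))p+o(p)\big)$ such that
$\Lambda(V_S)\le\Lambda_S^*$ whenever $V$ is balanced and $q(V_S)\le|S|s+p\lambda^{-1/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:basic}, $\hs{A_Q^*A_Q}^2\le Cs^2/R^2$. By independence,
$\E\hs{B_U-\bar B}^2\le Cns^2/R^2=o(p/R)$, so $U$ is balanced w.h.p.

Condition on $U$. Let $a_k$ be the singular values of $A_{U_S}$, and let $x_k,z_k$ be the
coordinates of $X,Z_S$ in the singular bases. Then $q(U_S)=\sum_k a_k^2(a_kx_k+z_k)^2/(1+a_k^2)$,
that is,
\[
q(U_S)-|S|s=\sum_{i\in S}\Big(\|A_{U_i}X\|^2-s+2\ip{A_{U_i}X}{Z_i}\Big)
+\sum_k\frac{a_k^2z_k^2-a_k^2x_k^2-2a_kx_kz_k}{1+a_k^2}.
\]
Each term of the first sum has expected absolute value at most $C\sqrt s$, and
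$n\sqrt s=o(p\lambda^{-1/5})$. So w.h.p.\ this sum is at most $p\lambda^{-1/5}/2$ in absolute
value for all $S$ at once. The $k$th term of the second sum is a quadratic form with
eigenvalues $\pm a_k/\sqrt{1+a_k^2}$, and $\sum_ka_k^2\le ns$. By \eqref{eq:HW}, the second
sum exceeds $p\lambda^{-1/5}/2$ in absolute value with probability at most
$2\exp(-cp\lambda^{-2/5})=o(2^{-n})$. Hence $U$ is typical w.h.p. The same holds for $V$,
because $(V,Y)$ and $(U,Y)$ have the same law.

(b), (c) The operator $\bar B$ commutes with every $O_h$, and $O(3)$ acts transitively on
$\VV$. So $\Tr[A_Q^*A_Q(I+t\bar B)^{-1}]$ does not depend on $Q$, and
\begin{equation}\label{eq:share}
\Tr[B_{V_S}(I+t\bar B)^{-1}]=\frac{|S|}n\Tr[\bar B(I+t\bar B)^{-1}]
\qquad\text{for all }V,\ S\text{ and }t\ge0 .
\end{equation}
By concavity of $\log\det$ and \eqref{eq:share},
\[
\log\det(I+B_V)\le\log\det(I+\bar B)+\Tr[(B_V-\bar B)(I+\bar B)^{-1}]=\log\det(I+\bar B).
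\]
Together with Lemma~\ref{lem:szego} this gives (b). For (c), use
$0\preceq B_{V_S}\preceq B_V$ and the resolvent identity:
\begin{align*}
\log\det(I+B_{V_S})&=\int_0^1\Tr[B_{V_S}(I+tB_{V_S})^{-1}]\dd t
\ge\int_0^1\Tr[B_{V_S}(I+tB_V)^{-1}]\dd t\\
&\ge\int_0^1\Tr[B_{V_S}(I+t\bar B)^{-1}]\dd t-\hs{B_V}\hs{B_V-\bar B}.
\end{align*}
By \eqref{eq:share} and Lemma~\ref{lem:szego}, this is at least
$\frac{|S|}n\sD(\gamma)p-o(p)$.
\end{proof}

\section{A localized first moment bound}

\subsection{Common lines}

For $i\ne j$, let $\vartheta_{ij}$ be the sine of the angle between the planes of $U_i$ and
$U_j$. This angle has density $\sin\theta$ on $[0,\pi/2]$. Let $\ell_{ij}=\ell_{ji}$ be a unit
vector in both planes, and let $e_{ij}=U_i^\top\ell_{ij}$, so that $U_ie_{ij}=U_je_{ji}$. The
\emph{residual} of a candidate $V$ on this common line is
\[
\Delta_{ij}=\Delta_{ij}(V)\triangleq R\,|V_ie_{ij}-V_je_{ji}| .
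\]
We say that $i$ and $j$ are \emph{partners} under $V$ if $\Delta_{ij}\le\lambda^{11}$.

\begin{lemma}\label{lem:lines}
Let $i\neq j$, $K_{ij}^U=K(U_i,U_j)$ and $K_{ij}^V=K(V_i,V_j)$.
\begin{enumerate}[(a)]
\item $\hs{K_{ij}^U}^2\le Cs^2/(p\vartheta_{ij})$.
\item If $\vartheta_{ij}\ge1/\lambda$ and $i,j$ are not partners, then
$|\ip{K_{ij}^U}{K_{ij}^V}_{\rm HS}|\le \frac{Cs^2}{p\lambda}+\frac{Cs}{\sqrt{p\lambda}}\hs{K_{ij}^V}$.
\item $\hs{K_{ij}^U-K_{ij}^V}^2\ge c\,(s^2/p)\min\{\Delta_{ij},1\}^7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Drop the indices on $\vartheta$ and $\Delta$. In \eqref{eq:kernel} write
$\omega=te_{ij}+be_{ij}^\perp$ and $\omega'=(t-a)e_{ji}+b'e_{ji}^\perp$, where $|t|\le1$. Then
\begin{gather}
z\triangleq R(U_i\omega-U_j\omega')=R\big(a\,\ell_{ij}+b\,U_ie_{ij}^\perp-b'\,U_je_{ji}^\perp\big),
\nonumber\\
R|V_i\omega-V_j\omega'|\ge|t|\Delta-R(|a|+|b|+|b'|).\label{eq:tube}
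\end{gather}
The three unit vectors in the formula for $z$ have determinant $\pm\vartheta$. Hence
$\dd\omega\dd\omega'=\dd t\dd z/(R^3\vartheta)$, and $R(|a|+|b|+|b'|)\le3|z|/\vartheta$ by
Cramer's rule.

Part (a) follows because $\int_{\R^3}\kappa(|z|)^2\dd z<\infty$.

For (b), split the integral at $|z|=\lambda^2$. Since
$\int_{|z|>\lambda^2}\kappa(|z|)^2\dd z\le C/\lambda^2$, Cauchy--Schwarz bounds the outer part
by $Cs(p\vartheta\lambda^2)^{-1/2}\hs{K^V_{ij}}$. By \eqref{eq:tube} and \eqref{eq:kappa}, the
inner part is at most
\[
\frac{Cs^2\lambda^6}{p\vartheta}\int_{-1}^1\big(1+(|t|\Delta-3\lambda^3)_+\big)^{-2}\dd t
\le\frac{Cs^2\lambda^{10}}{p\Delta}\le\frac{Cs^2}{p\lambda}.
\]

For (c), fix $0<r_0<r_1<1$ such that $|\psi|\ge c$ in a neighborhood of $[r_0,r_1]$, and let
$\rho=r_0\min\{\Delta,1\}/10$. The region $t\in[r_0,r_1]$, $|a|,|b|,|b'|\le\rho/R$ has measure
at least $c\rho^3/p$. On it, $|z|\le3\rho$, while the left side of \eqref{eq:tube} is at least
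$7\rho$. By \eqref{eq:kappa}, the two values of $\kappa$ differ by at least
$(49/11-9/10)\rho^2$.
\end{proof}

\subsection{Local entropy}

Let $k_0=\lceil\lambda^3\rceil$. For $S\subset[n]$, let $\cT_S$ be the set of $V_S\in\VV^S$
for which there is a set of anchors $J\subset S$, $|J|\le2k_0$, such that every
$i\in S\setminus J$ has partners $j,k\in J$ with $|\det(e_{ij},e_{ik})|\ge\lambda^{-2}$. Let
\[
\cV_S\triangleq\{V\in\VV^n:\ V_S\in\cT_S,\text{ and every }i\notin S
\text{ has fewer than }n/\lambda\text{ partners}\}.
\]
These sets depend only on $U$.

\begin{lemma}\label{lem:entropy}
We have $\vol(\cT_S)\le p^{-|S|}e^{o(p)}$. W.h.p.\ the sets $\cV_S$, $S\subset[n]$, cover
$\VV^n$.
\end{lemma}

\begin{proof}
Fix $J$ and $V_J$. If $j,k$ are as in the definition, then $V_ie_{ij}$ and $V_ie_{ik}$ are
determined up to $\lambda^{11}/R$, so $V_i$ lies in a set of diameter $C\lambda^{13}/R$. There
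are at most $4k_0^2$ choices of $(j,k)$. Each $V_i$ with $i\in S\setminus J$ is thus confined
to a set of volume $C\lambda^{45}/p$. Summing over $J$,
\[
\vol(\cT_S)\le(n+1)^{2k_0}\,p^{2k_0}\,(C\lambda^{45})^n\,p^{-|S|}=p^{-|S|}e^{o(p)}.
\]

Given $U_i$ and $U_j$, the lines spanned by $e_{ik}$, $k\ne i,j$, are independent and uniform.
Each has $|\det(e_{ij},e_{ik})|<\lambda^{-2}$ with probability at most $\lambda^{-2}$. By the
Chernoff bound, w.h.p.\ for all $i\neq j$ at most $n/(2\lambda)$ indices $k\neq i$ have this
property.

Assume this event, fix $V$, and let $S_0$ be the set of images with at least $n/\lambda$
partners. Draw two independent uniform samples of size $k_0$ from $[n]$, with replacement. For
$i\in S_0$, the first contains a partner $j$ of $i$ except with probability $e^{-\lambda^2}$.
Given $j$, the second contains a partner $k$ with $|\det(e_{ij},e_{ik})|\ge\lambda^{-2}$
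except with probability $e^{-\lambda^2/2}$. As $2ne^{-\lambda^2/2}<1$, some outcome works for
all $i\in S_0$. Let $J$ be the union of its two samples. Then $V\in\cV_{S_0\cup J}$.
\end{proof}

\subsection{Images with few partners}

Define $v(V,S)\triangleq\sum_{i\notin S}A_{V_i}^*A_{U_i}X\in\cH$. Averaging \eqref{eq:tiltdef}
over the noise in the images outside $S$ gives, for any $u$ determined by $(U,X)$,
\begin{equation}\label{eq:average}
\E[\Lambda_u(V)\mid U,X,Z_S]=\Lambda_{u+v(V,S)}(V_S).
\end{equation}

\begin{lemma}\label{lem:tilt}
W.h.p., $\|v(V,S)\|^2\le Cp\lambda^{-1/8}$ for all $S$ and all balanced $V\in\cV_S$.
\end{lemma}

\begin{proof}
We have $\|v(V,S)\|^2=\sum_{i,j\notin S}\Gamma_{ij}(V_i,V_j)$, where
\[
\Gamma_{ij}(Q,Q')=\ip{A_{U_i}X}{K(Q,Q')A_{U_j}X}.
\]
Each term involves only two frames of the candidate, so a net of polynomial size controls all
$V$ at once. Given $U$, $\Gamma_{ij}(Q,Q')$ is a quadratic form in $X$ with mean
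$\ip{K^U_{ij}}{K(Q,Q')}_{\rm HS}$. By Lemma~\ref{lem:basic}, its operator has Hilbert--Schmidt
norm at most $CsR^{-2}\hs{K(Q,Q')}$. Apply \eqref{eq:HW} at $\lambda^2$ times this bound, for
all $i,j$ and all $Q,Q'$ in an $R^{-10}$-net of $\VV$ of size $O(R^{30})$. To pass to arbitrary
$Q,Q'$, use the Lipschitz bound on $Q\mapsto A_Q$ in Lemma~\ref{lem:basic} and
$\max_i\|A_{U_i}X\|^2\le2s$, which holds w.h.p.\ by \eqref{eq:conc}. We find that w.h.p., for
all $i,j,Q,Q'$,
\[
\big|\Gamma_{ij}(Q,Q')-\ip{K^U_{ij}}{K(Q,Q')}_{\rm HS}\big|
\le C\lambda^2sR^{-2}\hs{K(Q,Q')}+R^{-8}.
\]
By \eqref{eq:bal}, $\sum_{i,j}\hs{K_{ij}^V}\le Cn\sqrt p$. Therefore
\[
\|v(V,S)\|^2\le\sum_{i,j\notin S}|\ip{K^U_{ij}}{K^V_{ij}}_{\rm HS}|+C\lambda^2pR^{-1/2}.
\]

The pairs covered by Lemma~\ref{lem:lines}(b) contribute at most
$Cn^2s^2/(p\lambda)+Cns/\sqrt\lambda\le Cp/\sqrt\lambda$. Let $P$ be the set of remaining
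pairs. By Cauchy--Schwarz and \eqref{eq:bal}, it suffices to show that
\[
\sum_{(i,j)\in P}\hs{K^U_{ij}}^2\le Cp\lambda^{-1/4}.
\]
The diagonal pairs contribute at most $Cns^2/R^2$. For the others, by
Lemma~\ref{lem:lines}(a) we need $\sum1/\vartheta_{ij}\le Cn^2\lambda^{-1/4}$. The sum over
all pairs with $\vartheta_{ij}<\lambda^{-1/2}$ has mean at most $Cn^2\lambda^{-1/2}$, so
w.h.p.\ it is at most $n^2\lambda^{-1/4}$. Every other pair in $P$ is a pair of partners
outside $S$. There are at most $n^2/\lambda$ of those, and each contributes at most
$\lambda^{1/2}$.
\end{proof}

\subsection{The key estimate}

Let $\cG$ be the event that the conclusions of Lemmas~\ref{lem:entropy} and~\ref{lem:tilt}
hold and $\|F\|^2_{L^2(\mu)}\le2$. It is determined by $(U,X)$. It holds w.h.p., since
$\|F\|_{L^2(\mu)}\to1$ in probability by \eqref{eq:conc}. For $\cE\subset\VV^S$ define
\[
\cM_S(u,\cE)\triangleq\int\mathbf 1\{V\text{ typical},\ V\in\cV_S,\ V_S\in\cE\}\,\Lambda_u(V)\dd V,
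\qquad\cM_S(u)\triangleq\cM_S(u,\VV^S).
\]
Let $\BC(U_S,V_S)\triangleq\E[\sqrt{\Lambda(V_S)/\Lambda(U_S)}\mid U]$ be the Bhattacharyya
coefficient between the laws of $Y_S$ under the orientations $U_S$ and $V_S$.

\begin{proposition}\label{prop:key}
Let $S\subset[n]$, and let $\Phi$ be as in \eqref{eq:Phi}.
\begin{enumerate}[(a)]
\item Let $u$ be determined by $(U,X)$, with $\|u\|^2\le p$ on $\cG$. Then on $\cG$,
\[
\E[\cM_S(u)\mid U,X]\le\exp\Big(\frac{|S|}n\Phi p+\sqrt{|S|s}\,\|u\|+\frac12\|u\|^2+o(p)\Big).
\]
\item For $\beta>0$ let $\cE=\{V_S:\BC(U_S,V_S)\le\beta\}$. Then
\[
\E\big[\cM_S(0,\cE)\,\mathbf 1_{\cG}\,\mathbf 1\{U\text{ typical}\}\big]
\le\beta\exp\Big(\frac{|S|}n\Phi p+o(p)\Big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
From the typicality of $V$, retain only that $V$ is balanced and
$q(V_S)\le|S|s+p\lambda^{-1/5}$. These conditions do not involve the noise outside $S$. Apply
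\eqref{eq:average}, \eqref{eq:tilt}, Lemma~\ref{lem:tilt} and Lemma~\ref{lem:typical}(c), and
integrate out $V_{S^c}$. On $\cG$, for any $\cE$ determined by $U$, this gives
\[
\E[\cM_S(u,\cE)\mid U,X,Z_S]\le e^{\sqrt{|S|s}\|u\|+\|u\|^2/2+o(p)}
\int_{\cT_S\cap\cE}\min\{\Lambda(V_S),\Lambda_S^*\}\dd V_S .
\]
Since $n\log p=\gamma p/\alpha+o(p)$, Lemma~\ref{lem:entropy} yields
$\Lambda_S^*\vol(\cT_S)\le\exp(\frac{|S|}n\Phi p+o(p))$. This proves (a).

For (b), enlarge the event that $U$ is typical to $\{\Lambda(U_S)\le\Lambda_S^*\}$, which is
determined by $(U,X,Z_S)$. On this event,
\[
\min\{\Lambda(V_S),\Lambda_S^*\}\le\sqrt{\Lambda(V_S)\Lambda_S^*}
\le\Lambda_S^*\sqrt{\Lambda(V_S)/\Lambda(U_S)} .
\]
Now drop the indicators and take the expectation given $U$, recalling that $\cT_S\cap\cE$
depends only on $U$.
\end{proof}

\section{Proof of the recovery guarantee}\label{app:pos}

\subsection{Two further estimates}

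\begin{lemma}\label{lem:Z}
W.h.p.\ $\log\cZ\ge\max\{\Phi,0\}\,p-o(p)$.
\end{lemma}

\begin{proof}
As $\cZ$ is the density of $Y$ with respect to pure noise,
$\Prob\{\cZ\le e^{-\sqrt p}\}\le e^{-\sqrt p}$. Next let
$N=\{V:\max_i\|V_i-U_i\|\le1/(\lambda R)\}$, so that $\vol(N)\ge p^{-n}e^{-o(p)}$. By Jensen's
inequality,
\[
\log\cZ\ge\log\vol(N)+\log\Lambda(U)-\Xi,\qquad
\Xi=\frac1{\vol(N)}\int_N\log\frac{\Lambda(U)}{\Lambda(V)}\dd V .
\]
Given $U$, the mean of the integrand is a Kullback--Leibler divergence. Revealing $X$ can only
increase it, so it is at most $\frac12\hs{A_U-A_V}^2\le ns/\lambda^2$. The negative part of
the integrand has mean at most $\E[\Lambda(V)/\Lambda(U)\mid U]=1$. Thus
$\E|\Xi|\le Cp/\lambda^2$, and $\Xi\le p/\lambda$ w.h.p. Conclude with
Lemma~\ref{lem:typical}(a),(b).
\end{proof}

\begin{lemma}\label{lem:BC}
For every $\eps>0$ there is $c_\eps>0$ such that the following holds for large $R$. If $U$
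and $V$ are balanced and $\sum_{i\neq j\in S}\min\{\Delta_{ij},1\}^7\ge\eps n^2$, then
$\BC(U_S,V_S)\le e^{-c_\eps p}$.
\end{lemma}

\begin{proof}
Let $K_1=K_{U_S}$, $K_2=K_{V_S}$, $\bar K=(K_1+K_2)/2$ and
$E=\frac12(I+\bar K)^{-1/2}(K_1-K_2)(I+\bar K)^{-1/2}$. The two laws are centered Gaussians
with covariances $I+K_1$ and $I+K_2$, so
\[
\BC(U_S,V_S)=\frac{\det(I+K_1)^{1/4}\det(I+K_2)^{1/4}}{\det(I+\bar K)^{1/2}}
=\det(I-E^2)^{1/4}\le e^{-\hs E^2/4}.
\]
By Lemma~\ref{lem:lines}(c), $\hs{K_1-K_2}^2\ge c\eps p$. To transfer this bound to $E$, we
remove the large eigenvalues of $\bar K$.

Fix $\tau\ge1$ and let $\Pi$ project onto the eigenspaces of $\bar K$ with eigenvalues above
$\tau^4$. Its rank $r$ is at most $ns/\tau^4$. Let $\|T\|_{(r)}$ be the supremum of
$\hs{T\Pi'}$ over projections $\Pi'$ of rank $r$, that is, the $\ell_2$ norm of the $r$
largest singular values of $T$. The nonzero eigenvalues of $K_1$ are those of
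$B_{U_S}\preceq B_U$. Write $w=\min\{w,\tau\}+(w-\tau)_+$, and note that
$\int(w-\tau)_+^2\dd\mu\le C/\tau$. By \eqref{eq:toep},
\[
\hs{K_1\Pi}\le\|B_U\|_{(r)}\le\hs{B_U-\bar B}+C\tau\sqrt r+C\sqrt{p/\tau}
\le\big(C\tau^{-1/2}+o(1)\big)\sqrt p .
\]
The same holds for $K_2$. Consequently,
\[
\sqrt{c\eps p}\le\hs{K_1-K_2}\le2(1+\tau^4)\hs E+\big(C\tau^{-1/2}+o(1)\big)\sqrt p .
\]
Choosing $\tau$ large in terms of $\eps$ completes the proof.
\end{proof}

We also record the error with known orientations. Given $(U,Y)$, the field
$G\triangleq F-\widehat{m(U)}$ is a centered Gaussian element of $L^2(\mu)$. By
\eqref{eq:toep}, its covariance has norm at most $1/p$ and trace
$\frac1p\Tr[T_1(I+B_U)^{-1}]$. For balanced $U$, replacing $B_U$ by $\bar B$ changes this
trace by at most $\hs{T_1}\hs{B_U-\bar B}/p=o(1)$. By Lemma~\ref{lem:szego} and
\eqref{eq:conc}, for fixed $\eps>0$, balanced $U$ and large $R$,
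\begin{equation}\label{eq:oracle}
\Prob\Big\{\big|\|G\|_{L^2(\mu)}-\sqrt{\sr(\gamma)}\big|\ge\eps\ \Big|\ U,Y\Big\}\le2e^{-c\eps^2p}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Here $\Phi>0$, and $V$ denotes the posterior sample.

\medskip\noindent\emph{Step 1: most common lines are correct.}
Fix $\eps\in(0,1)$, and call a candidate \emph{bad} if
$\sum_{i\ne j}\min\{\Delta_{ij},1\}^7\ge3\eps n^2$. Let
$\cE_S=\{V_S:\BC(U_S,V_S)\le e^{-c_\eps p}\}$. Suppose that $\cG$ holds and $U$ is typical. A
bad typical candidate lies in some $\cV_S$. If $|S|>(1-\eps)n$, at most $2\eps n^2$ ordered
pairs meet $S^c$, so its restriction to $S$ lies in $\cE_S$ by Lemma~\ref{lem:BC}. The integral
of $\Lambda$ over bad typical candidates is therefore at most
\[
\sum_{|S|\le(1-\eps)n}\cM_S(0)+\sum_S\cM_S(0,\cE_S).
\]
By Proposition~\ref{prop:key} and Markov's inequality, w.h.p.\ this is at most
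$\exp(\Phi p-\frac12\min\{\eps\Phi,c_\eps\}p)$, which is $o(\cZ)$ by Lemma~\ref{lem:Z}. Since
$V$ is typical w.h.p., we conclude that
\begin{equation}\label{eq:resid}
n^{-2}\sum_{i\ne j}\min\{\Delta_{ij}(V),1\}^7\to0\quad\text{in probability.}
\end{equation}

\medskip\noindent\emph{Step 2: a single global rotation or reflection.}
For $\eta\in(0,1)$, call a triple $(a,b,k)$ of distinct images \emph{good} if its three
residuals are at most $\eta^5$ and $|\det(\ell_{ab},\ell_{ak},\ell_{bk})|\ge\eta$. The absolute
value of this determinant has a law that does not depend on $R$. It is almost surely positive,
because the normals of the three planes are linearly independent. By \eqref{eq:resid}, if
$\eta\to0$ slowly enough, then w.h.p.\ all but $o(n^3)$ triples are good. In that case some
pair $(a,b)$ forms a good triple with all but $o(n)$ images. Fix one such image $k$, and set
\[
L=[\ell_{ab},\ \ell_{ak},\ \ell_{bk}],\qquad L'=[V_ae_{ab},\ V_ae_{ak},\ V_be_{bk}].
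\]
Any two of the three lines lie in a common image, and both $U$ and $V$ embed that image
isometrically. For instance,
\[
\ip{V_ae_{ak}}{V_be_{bk}}=\ip{V_ke_{ka}}{V_ke_{kb}}+O(\eta^5/R)
=\ip{\ell_{ak}}{\ell_{bk}}+O(\eta^5/R).
\]
Hence $L'^\top L'=L^\top L+O(\eta^5/R)$. Since $\|L^{-1}\|\le C/\eta$, the polar decomposition
of $L'L^{-1}$ gives $h\in O(3)$ with $\|L'L^{-1}-h\|=O(\eta^3/R)$.

It follows that $V_a-hU_a$ is $O(\eta^3/R)$ on $e_{ab}$ and on $e_{ak}$. As
$|\det(e_{ab},e_{ak})|=|\ell_{ab}\times\ell_{ak}|\ge\eta$, we get
$\|V_a-hU_a\|=O(\eta^2/R)$. The same holds for $b$. If $(a,b,i)$ is good, then $V_i-hU_i$ is
$O(\eta^2/R)$ on $e_{ia}$ and on $e_{ib}$, and so $\|V_i-hU_i\|=O(\eta/R)$. Rounding moves
$V_i$ by at most $1/(\lambda R)$. This proves (i).

\medskip\noindent\emph{Step 3: reconstruction.}
The estimated orientations depend on the noise, so we take a union bound over their possible
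values. Fix a $(\lambda R)^{-1}$-net $\cN'$ of $O(3)$ of size $O(\lambda^3R^3)$. By Step 2
there is a deterministic $\eta'\to0$ such that w.h.p.\ $(h,\widehat U)$ belongs, for some $h$,
to the list
\[
\mathcal L=\big\{(h,W)\in\cN'\times\cN^n:\ \|W_i-hU_i\|\le\eta'/R
\text{ for all but at most }\eta'n\text{ indices}\big\}.
\]
This list depends only on $U$, and
$|\mathcal L|\le|\cN'|\,2^n(C\lambda^3)^n|\cN|^{\eta'n}=e^{o(p)}$.

Condition on $U$ and fix $(h,W)\in\mathcal L$. Then $Y=A_{hU}X_h+Z$, and
$\hs{A_W-A_{hU}}^2=o(p)$ by Lemma~\ref{lem:basic}. With
$H_W(x,z)\triangleq(I+B_W)^{-1}(x-A_W^*z)$, a direct calculation gives
\begin{equation}\label{eq:diff}
m(W)-m(hU)=(I+B_W)^{-1}A_W^*(A_{hU}-A_W)X_h+(H_{hU}-H_W)(X_h,Z).
\end{equation}
For the first term, $\|(I+B_W)^{-1}A_W^*\|\le1$. By \eqref{eq:conc} and
Lemma~\ref{lem:basic}, w.h.p.
\[
\|(A_{hU_i}-A_Q)X_h\|\le\hs{A_{hU_i}-A_Q}+1\qquad
\text{for all }i\in[n],\ h\in\cN',\ Q\in\cN .
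\]
So the first term has squared norm at most $2\hs{A_W-A_{hU}}^2+2n=o(p)$.

For the second term, $H_W$ is the first component of $(I+\Sigma_W)^{-1}$, where
$\Sigma_W(x,z)=(A_W^*z,-A_Wx)$ is skew-adjoint. These inverses are contractions. Hence
$\|H_{hU}-H_W\|\le2$ and, by the resolvent identity,
$\hs{H_{hU}-H_W}^2\le2\hs{A_W-A_{hU}}^2=o(p)$. By \eqref{eq:conc} with
$t^2=2\log|\mathcal L|+\lambda$, w.h.p.\ the second term has squared norm $o(p)$ for all pairs
in $\mathcal L$.

Thus w.h.p.\ the Fourier transforms of $m(\widehat U)$ and $m(hU)=O_hm(U)$ are within $o(1)$
in $L^2(\mu)$. By \eqref{eq:oracle}, the latter is at distance $\sqrt{\sr(\gamma)}+o(1)$ from
$F_h$. In particular, w.h.p.\ the truncation at norm $3$ is inactive and
$\loss(\widehat F,F)\le\sr(\gamma)+o(1)$. The loss is always at most
$(3+\|F\|_{L^2(\mu)})^2$, which has bounded second moment. Hence
$\E\,\loss(\widehat F,F)\le\sr(\gamma)+o(1)$, and (ii) follows from
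Theorem~\ref{thm:neg}(i).\qed

\section{Information-theoretic lower bounds}\label{app:neg}

In this appendix, norms and inner products of fields are taken in $L^2(\mu)$. We may assume
that an estimator $\widetilde F$ is deterministic and satisfies
$\widetilde F(-\xi)=\overline{\widetilde F(\xi)}$, since symmetrizing does not increase the
loss. Let $\cN''$ be an $R^{-5}$-net of $O(3)$ of size $O(R^{15})$. By Lemma~\ref{lem:basic},
w.h.p.\ every $F_h$ is within $1/R$ of some $F_{h'}$ with $h'\in\cN''$. Writing
$\widetilde F=\|\widetilde F\|\varphi$ with $\|\varphi\|=1$, we have
\[
\loss(\widetilde F,F)\ge\|F\|^2-\big(\max_h\ip\varphi{F_h}\big)_+^2 .
\]
To prove $\Risk_n\to1$, it therefore suffices to show that for every unit vector
$\varphi=\varphi(Y)$ and every fixed $\eps\in(0,1)$,
\begin{equation}\label{eq:goal}
\Prob\big\{\max_h\ip\varphi{F_h}\ge\eps\big\}\to0 .
\end{equation}

\subsection{Known orientations: proof of Theorem~\ref{thm:neg}(i)}

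Condition on $(U,Y)$ with $U$ balanced. For each $h$, $\|\widetilde F-F_h\|$ is the distance
from the centered Gaussian $G$ to a fixed point. Among balls of a given radius, the centered
one has the largest Gaussian measure \cite{And55}. By \eqref{eq:oracle},
$\|\widetilde F-F_h\|\le\sqrt{\sr(\gamma)}-\eps$ has probability at most $2e^{-c\eps^2p}$. A
union bound over $\cN''$ finishes the proof.\qed

\subsection{Below the critical curve: proof of Theorem~\ref{thm:neg}(ii)}

Now $\Phi<0$. Let $(V,F')$ be drawn from the posterior of $(U,F)$, with $F'$ the Fourier
transform of $X'$. For any fixed $\theta>0$, Proposition~\ref{prop:key}(a), Markov's
inequality and Lemma~\ref{lem:Z} give, w.h.p.,
\begin{equation}\label{eq:large}
\cZ^{-1}\sum_{|S|\ge\theta n}\cM_S(0)\le e^{\theta\Phi p/2}.
\end{equation}
Hence w.h.p.\ $V$ is typical and lies in some $\cV_S$ with $|S|<\theta n$.

\medskip\noindent\emph{The molecule.}
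Fix $\eps\in(0,1)$, take $\theta=\eps^2/(64\gamma)$, and let $u_h=\frac\eps2T_1X_h$. By
\eqref{eq:toep}, $\ip{X'}{u_h}=\frac{\eps p}2\ip{F'}{F_h}$. Since $T_1^2\preceq T_1$, we have
$\|u_h\|^2\le\eps^2p\|F\|^2/4\le\eps^2p/2$ on $\cG$. By \eqref{eq:tiltdef}, the posterior
probability that $V$ is typical, $V\in\cV_S$ and $\ip{F'}{F_h}\ge\eps$ is at most
$\cZ^{-1}e^{-\eps^2p/2}\cM_S(u_h)$. For $|S|<\theta n$, Proposition~\ref{prop:key}(a) gives on
$\cG$
\[
e^{-\eps^2p/2}\,\E[\cM_S(u_h)\mid U,X]
\le\exp\Big(-\frac{\eps^2p}2+\sqrt{\theta\gamma}\,\eps p+\frac{\eps^2p}4+o(p)\Big)
=e^{-\eps^2p/8+o(p)} .
\]
Sum over $S$ and $h\in\cN''$, and use Markov's inequality and Lemma~\ref{lem:Z}. As $\eps$ is
arbitrary,
\begin{equation}\label{eq:orth}
\max_{h\in O(3)}\ip{F'}{F_h}\le o(1)\qquad\text{w.h.p.}
\end{equation}

Suppose that \eqref{eq:goal} fails, so that along a subsequence the probability there is at
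least some $\eps'>0$. Fix $k>\eps^{-2}$, and draw $F^1,\dots,F^k$ independently from the
posterior. By Jensen's inequality, with probability at least $(\eps')^k$ there are
$h_1,\dots,h_k$ with $\ip\varphi{F^l_{h_l}}\ge\eps$ for all $l$. In that case
$\|\sum_lF^l_{h_l}\|^2\ge k^2\eps^2$. But each pair of distinct copies has the law of
$(F,F')$, so \eqref{eq:orth} gives $\|\sum_lF^l_{h_l}\|^2\le k+o(1)$ w.h.p. This is a
contradiction.

\medskip\noindent\emph{The orientations.}
By \eqref{eq:large}, w.h.p.\ only $o(n)$ images have $n/\lambda$ or more partners under $V$.
Suppose that, along a subsequence, $\overlap_\delta(\widetilde U,U)\ge\eps$ with probability
at least $\eps$. Fix $k\ge2/\eps$, and draw $V^1,\dots,V^k$ independently from the posterior.
With probability at least $\eps^k$, each $V^l$ agrees with $\widetilde U$ to within
$\delta/R$, up to an element of $O(3)$, on a set of at least $\eps n$ images. By
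inclusion--exclusion, two of these sets, say those of $V^l$ and $V^{l'}$, share at least
$n/k^2$ images. If $V^l$ is regarded as the truth, any two shared images have residual at most
$4\delta$ under $V^{l'}$, and so are partners. Since $(V^l,V^{l'})$ has the law of $(U,V)$,
this event has probability $o(1)$, a contradiction.\qed

\subsection{Below the noise threshold: proof of Theorem~\ref{thm:neg}(iii)}

We bound the mutual information $\mathsf I(X;Y_1)$. Let $y=A_{U_1}X$, $a=\|y\|$,
$t=\ip y{Y_1}/a$ and $b(Q)=\ip{A_QX}y/a$. Given $(U_1,X)$, $t$ is normal with mean $a$ and
variance $1$. Take pure noise as the reference law, and apply Jensen's inequality to the
component of $Z_1$ orthogonal to $y$. This gives
\[
\mathsf I(X;Y_1)\le\E\log\int e^{\ip{A_QX}{Y_1}-\|A_QX\|^2/2}\dd Q
\le\E\log\int e^{b(Q)t-b(Q)^2/2}\dd Q .
\]
The last integrand never exceeds $e^{t^2/2}$.

Since $\alpha<2$, we can fix $\beta\in(0,1/2)$ with $\alpha(1+\beta)^2/2<1-2\beta$. Consider
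the event
\[
|t-a|\le\beta\sqrt s,\qquad
\sup_Q\big|\ip{A_QX}y-\ip{A_Q}{A_{U_1}}_{\rm HS}\big|\le R^{-1/2}.
\]
The first condition fails with probability at most $2e^{-\beta^2s/2}$. For the second, note
that $\hs{A_Q^*A_{U_1}}\le Cs/R$. By \eqref{eq:HW} on an $R^{-10}$-net and the Lipschitz bound
on $F$, it fails with probability at most $C/R^2$. As $\E t^4\le Cs^2$, Cauchy--Schwarz shows
that the complement of the event contributes at most $p^{-c}$ to the expectation.

On the event, $a^2=s+o(1)$. If $\|Q-U_1\|\ge R^{\beta-1}$, then $|b(Q)t|\le CsR^{-\beta}$ by
Lemma~\ref{lem:basic}. The other $Q$ have volume at most $Cp^{\beta-1}$, and
$e^{t^2/2}\le p^{1-2\beta}$ for large $R$. So the integral is at most
$1+CsR^{-\beta}+Cp^{-\beta}$. Altogether, $\mathsf I(X;Y_1)\le p^{-2c}$ for some
$c=c(\alpha)>0$ and all large $R$.

The images are independent given $X$, so
$\mathsf I(X;Y)\le n\,\mathsf I(X;Y_1)=o(p)$ for $n\le p^{1+c}$. If $X$ and $Y$ were
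independent, each $\ip\varphi{F_h}$ would be, given $Y$, a centered Gaussian with variance at
most $1/p$. The event $\{\max_{h\in\cN''}\ip\varphi{F_h}\ge\eps/2\}$ would then have
probability at most $|\cN''|e^{-\eps^2p/8}$. By the data processing inequality, its actual
probability is at most
\[
\frac{\mathsf I(X;Y)+\log2}{\eps^2p/8-\log|\cN''|}=o(1).
\]
This proves \eqref{eq:goal}.\qed

\end{document}
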